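\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnp}{\mathbb{R}^n_+}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lane-Emden system in the half-space: a short proof]{A short proof of the Liouville theorem for the \\ Lane-Emden system in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Souplet showed that, for all $p,q>1$, boundedness on finite strips rules out positive solutions of the Lane-Emden system in a half-space with zero boundary values. We give a short, self-contained proof. It rests on a single linear maximum principle, which we obtain by comparison with a time-dependent supersolution.
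\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This note concerns positive solutions of the Dirichlet problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=v^{p}&\text{in }\Rnp,\\
-\Delta v=u^{q}&\text{in }\Rnp,\\
u=v=0&\text{on }\partial\Rnp,
\end{cases}
\end{equation}
where $p,q>1$ and $\Rnp=\{x=(x',x_n)\in\R^{n-1}\times\R:\ x_n>0\}$.

In the whole space, existence depends on the exponents. The equation $-\Delta u=u^p$ has positive solutions exactly when $p$ is Sobolev critical or supercritical \cite{GS}, and the system has positive solutions on and above the Sobolev hyperbola \cite{SZ}. In the half-space, no threshold of this kind is expected.

For the scalar Dirichlet problem, nonexistence up to the Sobolev exponent goes back to Gidas and Spruck \cite{GS2}. For bounded solutions, the range was widened by Dancer \cite{Dancer} and Farina \cite{Farina}, and Chen, Lin and Zou \cite{CLZ} reached every $p>1$ by proving convexity in $x_n$. Boundedness was later relaxed to monotonicity in $x_n$ \cite{DSS}, and then to stability outside a compact set \cite{DFP}.

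For system \eqref{LE}, results under conditions on $p,q,n$ can be found in \cite{BiMi,RZ,deFS,PQS,Cowan}, and bounded solutions were excluded for all $p,q>1$ in \cite{CLZ}. Li and Souplet \cite{LS} then treated solutions that are only bounded on finite strips. Two recent preprints go further. Li and Souplet \cite{LS2} exclude solutions that are monotone in $x_n$, and Cheng, Huang and Zou \cite{CHZ} exclude solutions that are stable outside a compact set. Combined with moving planes, each of them gives another proof of the theorem of \cite{LS}.

\subsection{Main result}

All three proofs are long. The one in \cite{LS} reaches convexity in $x_n$ through a comparison of the components, a Moser type iteration and several Harnack inequalities. The one in \cite{LS2} uses stability and energy estimates, and a contraction property of weighted Bessel potentials. The one in \cite{CHZ} uses minimal solutions and estimates on the iterates of a linearized Green operator. Our purpose is to prove the theorem of \cite{LS} without any of these tools.

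\begin{theorem}[Li--Souplet \cite{LS}]\label{thm}
If $p,q>1$, then no positive classical solution of \eqref{LE} is bounded on finite strips.
\end{theorem}

Classical means that $u,v\in C^2(\Rnp)\cap C(\overline{\Rnp})$. Bounded on finite strips means bounded on
$$\Gamma_R=\R^{n-1}\times(0,R)$$
for each $R>0$, with no control of the bound as $R\to\infty$. We assume $n\ge2$, since a solution for $n=1$ is also a solution for $n=2$ after adding a dummy variable. The Laplacian in $x'$ is denoted by $\Delta'$.

\subsection{Plan of the proof}

The theorem will follow from two propositions. The first is known (see \cite[Proposition~1.2]{LS}), but we prove it in full.

\begin{proposition}\label{propMono}
If a positive classical solution $(u,v)$ of \eqref{LE} is bounded on finite strips, then $u$ and $v$ are nondecreasing in $x_n$.
\end{proposition}

The second compares the solution in $\Gamma_R$ with its own average over the heights $R<x_n<3R$. For $R>0$, let
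\begin{equation}\label{defpsi}
k=\frac{\pi}{2R},\qquad \psi(s)=\frac k2\sin\bigl(k(s-R)\bigr),
\end{equation}
so that $\psi$ is a probability density on $[R,3R]$, and let
\begin{equation}\label{defUV}
U(x')=\int_R^{3R}u(x',s)\psi(s)\,ds,\qquad V(x')=\int_R^{3R}v(x',s)\psi(s)\,ds.
\end{equation}

\begin{proposition}\label{propComp}
Let $(u,v)$ be a positive classical solution of \eqref{LE}, bounded on finite strips and nondecreasing in $x_n$. Then, for every $R>0$,
\begin{equation}\label{super}
-\Delta'U+k^2U\ge V^p,\qquad -\Delta'V+k^2V\ge U^q\qquad\text{in }\R^{n-1},
\end{equation}
and
\begin{equation}\label{comp}
u\le U\sin(kx_n),\qquad v\le V\sin(kx_n)\qquad\text{in }\Gamma_R.
\end{equation}
\end{proposition}

Inequalities \eqref{super} bound the local integrals of $U$ independently of $R\ge2$. Since $k\to0$ as $R\to\infty$, \eqref{comp} then forces $u$ to vanish.

Let us indicate what is borrowed and what is new.

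\begin{itemize}
\item[$\bullet$] The scheme of comparing the solution on a strip with a product of functions of $x'$ and of $x_n$, through the linear system with coefficients $V^{p-1},U^{q-1}$, and then letting $R\to\infty$, is due to Li and Souplet \cite{LS2}. They use $x_n/R$ times the limits of $u,v$ as $x_n\to\infty$, which may be unbounded. Averages against a sine also occur in their work. Normal averaging as a source of nonlinear supersolutions in $\R^{n-1}$ appears in \cite{CHZ}, where it is applied to auxiliary minimal solutions.

\item[$\bullet$] The moving planes argument, with its tangential translations, follows the classical pattern of \cite{Dancer,BCN,deFS}. The concluding eigenfunction test is standard.

\item[$\bullet$] The simplification comes from the way the comparison is proved. The averages \eqref{defUV} are $C^2$ and bounded, so the linear system has bounded coefficients. Its \emph{parabolic} version therefore obeys the comparison principle, however large the coefficients are. We place the difference to be estimated under an explicit parabolic supersolution that tends to zero in time. This gives Lemma~\ref{lemMP}, which serves for both propositions. Parabolic comparison is itself a familiar tool for stationary problems (see, e.g., \cite{EH}), and we refer to \cite{BR} for the general theory of maximum principles in unbounded domains.
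\end{itemize}

Boundedness on strips is essential to our argument, and we do not recover the more general theorems of \cite{LS2,CHZ}.

Apart from calculus, we use only the first Dirichlet eigenfunction of a ball, the strong maximum principle and Hopf's lemma for superharmonic functions, and the following regularity fact (see \cite{GT}). If a nonnegative classical solution of \eqref{LE} is bounded on finite strips, then
\begin{equation}\label{reg}
\|u\|_{C^{2,1/2}(\overline{\Gamma_R})}+\|v\|_{C^{2,1/2}(\overline{\Gamma_R})}<\infty\qquad\text{for all }R>0.
\end{equation}
Indeed, the odd extensions of $u,v$ solve $-\Delta u=|v|^{p-1}v$, $-\Delta v=|u|^{q-1}u$ in $\R^n$, and one applies the interior gradient and Schauder estimates on unit balls.

Section~2 contains the maximum principle. Proposition~\ref{propComp} is proved in Section~3, and Proposition~\ref{propMono} and Theorem~\ref{thm} in Section~4.

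\section{A maximum principle in strips}

Functions of $x'$ are regarded as functions of $x$ that do not depend on $x_n$. In the next lemma, $U$ and $V$ need not be given by \eqref{defUV}.

\begin{lemma}\label{lemMP}
Let $R>0$ and $k=\pi/(2R)$. Let $a,b:\Gamma_R\to[0,\infty)$ be bounded, and let $U,V\in C^2(\R^{n-1})$ be bounded, nonnegative and such that
\begin{equation}\label{hypUV}
-\Delta'U+k^2U\ge aV,\qquad -\Delta'V+k^2V\ge bU\qquad\text{in }\Gamma_R.
\end{equation}
Suppose that $w,z\in C^2(\Gamma_R)\cap C(\overline{\Gamma_R})$ satisfy $w,z\le0$ on $\partial\Gamma_R$ and
\begin{equation}\label{hypwz}
-\Delta w\le az,\qquad -\Delta z\le bw,\qquad w\le U,\qquad z\le V\qquad\text{in }\Gamma_R.
\end{equation}
Then $w,z\le0$ in $\Gamma_R$.
\end{lemma}

\begin{proof}
Let $A=\sup_{\Gamma_R}(a+b)$. For $x\in\overline{\Gamma_R}$ and $t\ge0$, put
$$\varphi=2e^{-7k^2t/9}\cos\Bigl(\frac{4k}{3}\Bigl(x_n-\frac R2\Bigr)\Bigr),\qquad h=e^{(A+2n+1)t}\,(1+|x|^2).$$
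The argument of the cosine lies in $[-\pi/3,\pi/3]$. Hence $\varphi>0$, and $\varphi\ge1$ at $t=0$. Moreover,
$$\varphi_t-\varphi_{x_nx_n}=k^2\varphi,\qquad h_t-\Delta h>Ah.$$
Fix $\eps>0$ and set
$$P=\varphi U+\eps h-w,\qquad Q=\varphi V+\eps h-z.$$
Since $(\partial_t-\Delta)(\varphi U)=\varphi\,(-\Delta'U+k^2U)$, and likewise for $V$, \eqref{hypUV} and \eqref{hypwz} give
\begin{equation}\label{parab}
P_t-\Delta P>aQ,\qquad Q_t-\Delta Q>bP\qquad\text{in }\Gamma_R\times(0,\infty).
\end{equation}

Both $P$ and $Q$ are positive for $t=0$ and for $x\in\partial\Gamma_R$. They are also positive for large $|x|$, uniformly in $t$, because $w,z$ are bounded above and $h\ge1+|x|^2$. So if they are not positive everywhere, there is a first time $t_0>0$ at which one of them, say $P$, vanishes at some point $x_0\in\Gamma_R$. At $(x_0,t_0)$ we have $P_t\le0$, $\Delta P\ge0$ and $Q\ge0$, which contradicts \eqref{parab}.

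Thus $P,Q>0$. Letting $\eps\to0$, we get $w\le\varphi U$ and $z\le\varphi V$ for every $t\ge0$. It remains to let $t\to\infty$.
\end{proof}

\begin{rem}\rm
In the application below, $U$ and $V$ may come arbitrarily close to $0$ as $|x'|\to\infty$. The proof never divides by them, which is why it needs no Harnack inequality and no logarithmic gradient bound.
\end{rem}

\section{Comparison with normal averages: proof of Proposition~\ref{propComp}}

The functions $U,V$ are positive, bounded and of class $C^2$. We have $\psi''=-k^2\psi$, $\psi(R)=\psi(3R)=0$ and $\psi'(R)=-\psi'(3R)=k^2/2$. Two integrations by parts give
$$\int_R^{3R}u_{x_nx_n}(x',s)\psi(s)\,ds=\frac{k^2}{2}\bigl(u(x',R)+u(x',3R)\bigr)-k^2U\ge-k^2U.$$
As $-\Delta'u=v^p+u_{x_nx_n}$, Jensen's inequality yields
$$-\Delta'U+k^2U\ge\int_R^{3R}v^p(x',s)\psi(s)\,ds\ge V^p.$$
The same computation applies to $V$, and \eqref{super} is proved.

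By monotonicity, $u\le U$ and $v\le V$ in $\overline{\Gamma_R}$. Consequently, the functions
$$w=u-U\sin(kx_n),\qquad z=v-V\sin(kx_n)$$
satisfy $w\le U$ and $z\le V$ in $\Gamma_R$. They vanish on $\{x_n=0\}$, and they are nonpositive on $\{x_n=R\}$ since $\sin(kR)=1$. Using \eqref{super} and $v\le V$, we find in $\Gamma_R$
$$-\Delta w=v^p-(-\Delta'U+k^2U)\sin(kx_n)\le V^{p-1}v-V^p\sin(kx_n)=V^{p-1}z,$$
and in the same way $-\Delta z\le U^{q-1}w$. With $a=V^{p-1}$ and $b=U^{q-1}$, hypothesis \eqref{hypUV} is exactly \eqref{super}. Lemma~\ref{lemMP} gives $w,z\le0$, which is \eqref{comp}. \qed

\section{Proof of Proposition~\ref{propMono} and of Theorem~\ref{thm}}

\begin{proof}[Proof of Proposition~\ref{propMono}]
Write $f^\lambda(x)=f(x',2\lambda-x_n)$, and call $\lambda>0$ \emph{good} if $u\le u^\lambda$ and $v\le v^\lambda$ in $\Gamma_\lambda$, and \emph{bad} otherwise. It suffices to show that every $\lambda$ is good, since two heights $s<s'$ are then compared by taking $\lambda=(s+s')/2$.

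\smallskip
\noindent{\bf Step 1.} {\it If $\lambda$ is bad, then at some point of $\Gamma_\lambda$ we have}
\begin{equation}\label{alt}
\Bigl[\,v>v^\lambda\ \text{ and }\ pv^{p-1}>\frac{\pi^2}{4\lambda^2}\,\Bigr]
\qquad\text{or}\qquad
\Bigl[\,u>u^\lambda\ \text{ and }\ qu^{q-1}>\frac{\pi^2}{4\lambda^2}\,\Bigr].
\end{equation}

In $\Gamma_\lambda$, set
$$w=u-u^\lambda,\qquad z=v-v^\lambda,\qquad a=pv^{p-1}\mathbf 1_{\{z>0\}},\qquad b=qu^{q-1}\mathbf 1_{\{w>0\}}.$$
Then $-\Delta w=v^p-(v^\lambda)^p\le az$, by convexity where $z>0$ and trivially where $z\le0$. Similarly $-\Delta z\le bw$, and $w,z\le0$ on $\partial\Gamma_\lambda$. If \eqref{alt} holds nowhere, then $a,b\le\pi^2/(4\lambda^2)$. Lemma~\ref{lemMP}, with $R=\lambda$ and the constants $U=V=\sup_{\Gamma_\lambda}(u+v)$, then shows that $\lambda$ is good.

\smallskip
\noindent{\bf Step 2.} {\it There is no bad value.}

Otherwise, let $\Lambda$ be the infimum of the bad values. Choose bad $\lambda_j\to\Lambda$ and points $(y_j,s_j)\in\Gamma_{\lambda_j}$ at which \eqref{alt} holds with $\lambda=\lambda_j$. After passing to a subsequence and possibly exchanging $(u,q)$ with $(v,p)$, we may assume that $s_j\to\bar s\in[0,\Lambda]$ and
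\begin{equation}\label{seq}
v(y_j,s_j)>v(y_j,2\lambda_j-s_j),\qquad p\,v^{p-1}(y_j,s_j)>\frac{\pi^2}{4\lambda_j^2}.
\end{equation}
Since $v$ is bounded on finite strips, the second inequality gives $\Lambda>0$. All $\lambda\in(0,\Lambda)$ are good, so $\Lambda$ is good by continuity.

By \eqref{reg}, a subsequence of the translates $(u,v)(x'+y_j,x_n)$ converges in $C^2_{\rm loc}(\overline{\Rnp})$ to a nonnegative solution $(\bar u,\bar v)$ of \eqref{LE}. This limit satisfies $\bar u\le\bar u^\Lambda$ and $\bar v\le\bar v^\Lambda$ in $\Gamma_\Lambda$. As $p>1$, the second inequality in \eqref{seq} gives $\bar v(0,\bar s)>0$. Being superharmonic, $\bar v$ is therefore positive in $\Rnp$.

The function $\zeta=\bar v^\Lambda-\bar v$ is nonnegative in $\Gamma_\Lambda$, where $-\Delta\zeta=(\bar u^\Lambda)^q-\bar u^q\ge0$. It is positive on $\{x_n=0\}$ and zero on $\{x_n=\Lambda\}$. The strong maximum principle and Hopf's lemma give
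\begin{equation}\label{hopf}
\zeta(0,s)>0\quad\text{for }0\le s<\Lambda,\qquad 2\bar v_{x_n}(0,\Lambda)=-\zeta_{x_n}(0,\Lambda)>0.
\end{equation}
The first inequality in \eqref{seq} gives $\zeta(0,\bar s)\le0$ in the limit, so $\bar s=\Lambda$. By the mean value theorem, it also gives $\sigma_j\in(s_j,2\lambda_j-s_j)$ with $v_{x_n}(y_j,\sigma_j)<0$. Then $\sigma_j\to\Lambda$ and $\bar v_{x_n}(0,\Lambda)\le0$, contrary to \eqref{hopf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $(u,v)$ is a positive classical solution which is bounded on finite strips. By Proposition~\ref{propMono}, we may apply Proposition~\ref{propComp}. We take $R\ge2$, so that $k\le1$.

Let $B$ be the unit ball of $\R^{n-1}$. Let $\chi>0$ be the first Dirichlet eigenfunction of $-\Delta'$ in $B$, with eigenvalue $\mu$ and $\int_B\chi=1$. Put
$$X=\int_BU\chi,\qquad Y=\int_BV\chi,\qquad K=\mu+1.$$
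Since $\chi=0$ and $\partial_\nu\chi\le0$ on $\partial B$, Green's formula gives $\int_B(-\Delta'U)\chi\le\mu X$, and likewise for $V$. Multiplying \eqref{super} by $\chi$ and using Jensen's inequality, we obtain $Y^p\le KX$ and $X^q\le KY$. Hence $X^{pq}\le K^{p+1}X$, that is, $X\le K^{(p+1)/(pq-1)}$. Now \eqref{comp} at $x_n=1$ yields
$$0<\int_Bu(x',1)\chi(x')\,dx'\le K^{\frac{p+1}{pq-1}}\sin\frac{\pi}{2R}.$$
The integral and $K$ do not depend on $R$, so letting $R\to\infty$ gives a contradiction.
\end{proof}

\end{document}
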